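\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\nceq}{\stackrel{nc}\sim}
\newcommand{\cceq}{\stackrel{cc}\sim}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}

\begin{document}

\title{On the Wilf classes of patterns in non-crossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We study set partitions that avoid $1212$ and one further pattern $\tau$, in the sense of Sagan. Jel\'\i nek, Mansour and Shattuck gave sufficient conditions for two such pairs to be Wilf-equivalent, and checked that these suffice when $\tau$ has size at most six. We obtain results for all sizes, including necessary conditions.

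First, we give an explicit recursion for the generating function of every pair $(1212,\tau)$. This function is algebraic and depends only on an unordered rooted tree attached to $\tau$.

Next, we prove a necessary and sufficient condition for the equivalence of any two connected patterns, and another for the equivalence that also records the number of components. Both are stated in terms of constituent patterns.

Finally, we classify an exponentially large family of patterns completely. We deduce that the number of Wilf classes among the $4^{n+o(n)}$ patterns of size $n$ is $\mu^{n+o(n)}$ for a constant $\mu$ with $2.55<\mu<2.956$.

\medskip
\noindent Keywords: set partition, non-crossing partition, pattern avoidance, Wilf-equivalence

\noindent 2020 Mathematics Subject Classification: 05A18, 05A15, 05A16

\section{Introduction}

A partition of $\{1,\dots,n\}$ is said to have \emph{size} $n$. We number its blocks in the order of their least elements, and identify it with the word whose $i$-th letter is the number of the block containing $i$. For example, $1,4/2,3/5$ is the word $12213$. Following Sagan \cite{Sa}, a partition \emph{contains} a partition $\tau$ if it has a subsequence order-isomorphic to $\tau$, and \emph{avoids} $\tau$ otherwise. Two sets of patterns are \emph{Wilf-equivalent} if they have equally many avoiders of each size.

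The partitions avoiding $1212$ are the \emph{non-crossing} ones. They are counted by the Catalan series $C=1+xC^2$. For non-crossing $\sigma$ and $\tau$, we write $\sigma\nceq\tau$ if the pairs $(1212,\sigma)$ and $(1212,\tau)$ are Wilf-equivalent. We write $\sigma\cceq\tau$ if the avoiders are equinumerous for every size and every number of components (defined below). These relations, nc-equivalence and cc-equivalence, were introduced by Jel\'\i nek, Mansour and Shattuck \cite{JMS}.

The paper \cite{JMS} treats two infinite families of pairs $(\sigma,\tau)$. When $\sigma\ne111$ has size three, it finds all the generating functions and a subexponential upper bound for the number of classes. Menon and Singh \cite{MS} proved that this bound is exact. For $\sigma=1212$, it gives several sufficient conditions for equivalence. It has no general formula and no estimate of the number of classes in this case, and it shows by computer that the conditions are complete up to size six. We know of no later progress on this second family.

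The closest related work is that of Albert and Bouvel \cite{AB} on non-crossing perfect matchings, under a different containment order. They describe equivalence rules, bound the number of classes by counting unordered forests, and conjecture that their rules are complete. Our upper bound follows the same plan. As noted in \cite{AJO}, the difficult part of such problems is to exclude accidental equivalences. Most of our work goes into that part.

In Section~\ref{sec-gf}, we determine the generating function of $(1212,\tau)$ for every $\tau$. In Section~\ref{sec-eq}, we show that two patterns are cc-equivalent exactly when their components are nc-equivalent in some order (Theorem~\ref{thm-cc}). We also recover the criteria of \cite[Section~3]{JMS} and find new ones.

Section~\ref{sec-non} proves non-equivalence by constructing algebraic conjugates of the generating functions. Its main result, Theorem~\ref{thm-conn}, is a necessary and sufficient condition for the nc-equivalence of two connected patterns. In Section~\ref{sec-count}, we classify a family that we call thin patterns (Theorem~\ref{thm-thin}). We then prove that the number $w_n$ of nc-equivalence classes of size $n$ satisfies
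\[
2.55<\lim_{n\to\infty}w_n^{1/n}<2.956
\]
(Theorem~\ref{thm-growth}). We do not classify all disconnected patterns; Problem~\ref{prob} states what remains.

We use the following notation. From now on, all partitions and patterns are non-crossing. As in \cite{JMS}, the symbol $[\sigma]$ inside a word stands for $\sigma$ with every letter increased by the number of distinct letters to its left. A nonempty partition is \emph{connected} if it ends with $1$. Every partition is uniquely of the form $\tau_1[\tau_2]\cdots[\tau_m]$ with connected $\tau_i$, its \emph{components}. Every connected partition is uniquely of the form
\[
\langle\sigma_1,\dots,\sigma_k\rangle=1[\sigma_1]1[\sigma_2]1\cdots1[\sigma_k]1,\qquad k\ge0 .
\]
The possibly empty partitions $\sigma_i$ are its \emph{gaps}, and $k$ is its \emph{rank}. A \emph{wide} pattern is a connected pattern of rank at least two. A \emph{partial matching} is a partition whose blocks have size at most two.

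Let $F_\tau$ be the generating function, by size, of the partitions avoiding $\tau$. Thus $F_\emptyset=0$, $F_1=1$, and $C-F_\tau$ has leading term $x^{|\tau|}$. In particular, equivalent patterns have equal sizes. We abbreviate
\[
A_\sigma=F_{1[\sigma]} .
\]

\section{Avoiding $1212$ and another pattern}\label{sec-gf}

An occurrence of a connected pattern begins and ends in the same block. So an occurrence in $\pi[\pi']$ lies entirely in $\pi$ or entirely in $[\pi']$. We use this fact throughout.

\subsection{Connected patterns}

\begin{theorem}\label{thm-gf1}
Let $\tau=\langle\sigma_1,\dots,\sigma_k\rangle$. Put $F=F_\tau$, $A_i=A_{\sigma_i}$ and $B_i=1-(1-xF)A_i$. Then
\begin{equation}\label{eq-sum}
1-\frac1F=x\sum_{j=1}^kB_1\cdots B_{j-1}A_j ,
\end{equation}
and $F$ is the unique power series with constant term $1$ such that
\begin{equation}\label{eq-prod}
xF+\frac1F-1=x\prod_{i=1}^k\bigl(1-(1-xF)A_i\bigr).
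\end{equation}
\end{theorem}

\begin{proof}
A partition avoids $\tau$ if and only if its components do. Hence $1-1/F$ counts the connected avoiders.

Encode a sequence $(\pi_1,\dots,\pi_r)$ of $\tau$-avoiders by the partition $1[\pi_1]\cdots1[\pi_r]$. Call the sequence \emph{$i$-free} if this partition avoids $1[\sigma_i]$. Equivalently, $r=0$ or $\pi_1[\pi_2]\cdots[\pi_r]$ avoids $\sigma_i$. Every avoider of $\sigma_i$ avoids $\tau$, so the $i$-free sequences are counted by $A_i$. The sequences that are not $i$-free, but become so when their last term is deleted, are then counted by $1+xFA_i-A_i=B_i$.

An occurrence of $\tau$ in $\langle\pi_1,\dots,\pi_r\rangle$ either lies within one $\pi_j$, or maps the first block to the first block. Suppose that every $\pi_j$ avoids $\tau$. Remove from $(\pi_1,\dots,\pi_r)$ the shortest prefix that is not $1$-free, then the shortest prefix of the remainder that is not $2$-free, and so on. An occurrence of the second kind exists exactly when $k$ removals are possible. Sorting the avoiders by the number $j-1$ of removals gives \eqref{eq-sum}.

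Multiplying \eqref{eq-sum} by $1-xF$ makes the sum telescope to $1-B_1\cdots B_k$, which gives \eqref{eq-prod}. That equation determines the coefficients of $F$ one at a time.
\end{proof}

For rank one, we get
\begin{equation}\label{eq-rank1}
F_{\langle\sigma\rangle}=\frac1{1-xA_\sigma}.
\end{equation}

\subsection{Arbitrary patterns}

The next lemma is a form of the leftmost-occurrence argument in \cite[Lemma~3.1]{JMS}.

\begin{lemma}\label{lem-greedy}
Let $p$ be the first position of $\pi$ at which an occurrence of a nonempty pattern $\tau$ ends. Then $\pi$ contains $\tau[\rho]$ if and only if the blocks of $\pi$ that begin after position $p$ contain $\rho$.
\end{lemma}

\begin{proof}
These blocks lie to the right of position $p$ and have larger letters than all earlier positions. This proves sufficiency. Conversely, take an occurrence of $\tau[\rho]$ whose $\tau$-part ends at position $p'\ge p$ with the letter $a$. Any letter $b$ in its $\rho$-part satisfies $b>a$. If the block $b$ began before $p'$, then $\pi$ would contain the crossing $abab$.
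\end{proof}

Let $f(t)\in\Z[[x,t]]$ be the unique solution of $f=1/(1+t-xf)$, and put $\kappa=1-1/f=xf-t$.

Fix a pattern $\sigma=\tau_1[\tau_2]\cdots[\tau_m]$ with $m\ge1$ components, and put
\[
F_i=F_{\tau_i},\qquad M_i=xF_i+\frac1{F_i}-1,\qquad \omega(t)=\prod_{i=1}^m(t-M_i).
\]
Each $M_i$ is divisible by $x$, and $f(M_i)=F_i$. A power series $h$ in $x$ and $t$ has a unique remainder modulo $\omega$ of degree less than $m$ in $t$. This remainder is the polynomial interpolating $h$ at $M_1,\dots,M_m$, with multiplicities. Let $L(h)$ be its value at $t=0$.

\begin{theorem}\label{thm-gf2}
The generating function of the avoiders of $\sigma$, with $y$ marking components, is $L\bigl(1/(1-y\kappa)\bigr)$. In particular, $F_\sigma=L(f)$. If the $M_i$ are distinct, this reads
\[
F_\sigma=\sum_{i=1}^mF_i\prod_{j\ne i}\frac{M_j}{M_j-M_i}.
\]
\end{theorem}

\begin{proof}
Read a partition from left to right, keeping a counter. While the counter equals $l\le m$, consider only the blocks that have begun since it took this value. Increase it as soon as the letters read from these blocks contain $\tau_l$. By Lemma~\ref{lem-greedy}, a partition avoids $\sigma$ exactly when a counter started at $1$ ends with a value at most $m$.

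Let $\bF$ be the $m\times m$ matrix whose $(i,j)$ entry counts the partitions that take the counter from $i$ to $j$. Define $\bK$ in the same way for connected partitions. The $\tau_l$ are connected, so on $\pi[\pi']$ the counter treats $\pi'$ as if it had just been started at its current value. Hence concatenation corresponds to matrix multiplication, and $\bF=(I-\bK)^{-1}$.

A connected partition is either $1$, or uniquely $\pi[\pi']1$ with $\pi$ connected. Its last letter can affect the counter only if the counter still has its initial value $i$. It then raises the counter exactly when it completes the first occurrence of $\tau_i$. Let $N_i$ count the connected partitions in which this happens; note that $\tau_i$ is one of them. Then
\[
\bK=xI+x\bK\bF-\bN,
\]
where $\bN_{ii}=N_i$, $\bN_{i,i+1}=-N_i$, and all other entries of $\bN$ are zero. Since $\bK\bF=\bF-I$, this becomes
\[
\bN=x\bF+\bF^{-1}-I .
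\]
The diagonal entries give $M_i=N_i\ne0$. The equation $\bF=(I+\bN-x\bF)^{-1}$ has a unique power series solution. Thus $\bF=f(\bN)$ and $\bK=\kappa(\bN)$.

The required generating function is the sum of the first row of $(I-y\bK)^{-1}$. It remains to show that the first row of $h(\bN)$ has sum $L(h)$ for every $h$. Since $\omega(\bN)=0$, it suffices to take $h=t^r$ with $0\le r<m$. The case $r=0$ is clear. For $1\le r<m$, the first row of $\bN^{r-1}$ is supported on the first $r$ columns, and each of the first $r$ rows of $\bN$ has sum zero.
\end{proof}

The link between bidiagonal matrices and interpolation is classical \cite{Op}.

\begin{corollary}\label{cor-alg}
We have $F_\sigma\in\Q(x,F_1,\dots,F_m)$. For every pattern $\sigma$, the series $F_\sigma$ is algebraic. It is rational if $\sigma$ is a partial matching.
\end{corollary}

\begin{proof}
Since $\partial f/\partial t=f^2/(xf^2-1)$, all derivatives of $f$ at $M_i$ lie in $\Q(x,F_i)$. This proves the first claim. The others follow by induction on the size, using \eqref{eq-prod} and \eqref{eq-rank1}.
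\end{proof}

In terms of divided differences, Newton's interpolation formula gives
\begin{equation}\label{eq-newton}
F_\sigma=F_{\tau_1[\tau_2]\cdots[\tau_{m-1}]}+(-1)^{m-1}M_1\cdots M_{m-1}\,f[M_1,\dots,M_m].
\end{equation}
Writing $f_i=f(t_i)$, we obtain from $t_i=xf_i+1/f_i-1$ that
\begin{equation}\label{eq-dd}
f[t_1,t_2]=\frac{-f_1f_2}{1-xf_1f_2},\qquad
f[t_1,t_2,t_3]=\frac{f_1f_2f_3}{\prod_{i<j}(1-xf_if_j)} .
\end{equation}

\section{Equivalences among the pairs $(1212,\tau)$}\label{sec-eq}

\subsection{General criteria}

\begin{theorem}\label{thm-cc}
Two nonempty patterns are cc-equivalent if and only if their components can be matched bijectively so that matched components are nc-equivalent.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm-gf2}. For necessity, we recover the multiset $\{F_1,\dots,F_m\}$ from the series $L(\kappa^r)$, $r\ge0$. These count the avoiders with $r$ components.

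Regard $L$ as a linear form on the algebra $\Q((x))[t]/(\omega)$. As $t=x/(1-\kappa)-\kappa$, this algebra is generated by $\kappa$. So the minimal polynomial of $\kappa$ equals its characteristic polynomial $\prod_i(z-1+1/F_i)$.

A nonzero ideal is generated by a product of fewer than $m$ factors $t-M_i$. The form $L$ is nonzero on such a product, because every $M_i$ is nonzero. Consequently, a polynomial $P$ satisfies $L(\kappa^rP(\kappa))=0$ for all $r$ exactly when $P(\kappa)=0$. The series $L(\kappa^r)$ therefore determine the minimal polynomial, and with it the $F_i$.
\end{proof}

Define a rooted tree $T(\sigma)$ as follows. The root has one child for each component of $\sigma$. The child for $\langle\sigma_1,\dots,\sigma_k\rangle$ has the subtrees $T(\sigma_1),\dots,T(\sigma_k)$. A block of size $k+1$ accounts for $k+1$ vertices, so $T(\sigma)$ has $|\sigma|+1$ vertices. We call $\sigma$ and $\sigma'$ \emph{isomorphic}, and write $\sigma\cong\sigma'$, if their trees are isomorphic as unordered rooted trees.

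\begin{corollary}\label{cor-iso}
Isomorphic patterns are cc-equivalent.
\end{corollary}

\begin{proof}
Use induction on the size. Equation \eqref{eq-prod} is symmetric in the gaps, and Theorem~\ref{thm-cc} allows the components to be permuted.
\end{proof}

These results contain Theorems 3.2--3.6 of \cite{JMS}. In particular, the restriction in \cite[Theorem~3.5]{JMS} on which gaps may be exchanged is unnecessary.

\subsection{Patterns with two or three components}

Put
\[
F\oplus G=\frac{F+G-FG}{1-xFG}.
\]
The injective map $u(F)=(1-F/C)/(1-xCF)$ satisfies $u(F\oplus G)=u(F)u(G)$. Hence $\oplus$ is commutative and associative. For connected $\alpha$ and $\beta$, equations \eqref{eq-rank1}, \eqref{eq-newton} and \eqref{eq-dd} give
\begin{equation}\label{eq-oplus}
F_{\alpha[\beta]}=F_\alpha\oplus F_\beta,\qquad
A_\beta=F_{\beta[1]}=\frac1{1-xF_\beta},\qquad
F_{\langle\sigma\rangle}=1\oplus A_\sigma .
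\end{equation}
Theorems 3.7 and 3.8 of \cite{JMS} follow at once.

Define the nested patterns by $\nu_0=\emptyset$, $\nu_1=1$ and $\nu_n=\langle\nu_{n-2}\rangle$. By \eqref{eq-oplus} and induction, $F_{\nu_n}$ is the $\oplus$-sum of $n$ copies of $1$, and $\nu_n\nceq1[\nu_{n-1}]$.

\begin{proposition}\label{pro-three}
Let $\alpha$ and $\beta$ be connected, with $\alpha\nceq1[\sigma]$ and $\beta\nceq1[\rho]$. Put $S=F_\alpha\oplus F_\beta$. Then $F_{\alpha[\beta][\langle\sigma,\rho\rangle]}=1\oplus S\oplus S$. In particular,
\[
\nu_i[\nu_j][\langle\nu_{i-1},\nu_{j-1}\rangle]\nceq\nu_{2i+2j+1}\qquad(i,j\ge1).
\]
\end{proposition}

\begin{proof}
Let $F_1,F_2,F_3$ belong to the three components, and put $s=F_1+F_2$ and $p=F_1F_2$. Equation \eqref{eq-sum} for $F_3$ gives
\[
(1-xF_1F_3)(1-xF_2F_3)=F_3(1-2xs+xp)=F_3(1-xp)(1-2xS).
\]
Expanding both sides shows that $pM_1M_2=(1-xp)^2(xS^2-S+1)$. By \eqref{eq-newton} and \eqref{eq-dd}, the generating function is
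\[
S+\frac{xS^2-S+1}{1-2xS}=\frac{1-xS^2}{1-2xS}=1\oplus S\oplus S.\qedhere
\]
\end{proof}

The case $i=j=1$ is the equivalence $12333\nceq12321$ of \cite[Theorem~3.10]{JMS}. The next case is $1223343\nceq1234321$.

\section{Non-equivalence of patterns}\label{sec-non}

\subsection{Conjugates of the generating functions}

We work with Puiseux series in $x$. The \emph{valuation} of a series is its least exponent, and $o(1)$ denotes a series of positive valuation. For a wide pattern $\tau=\langle\sigma_1,\dots,\sigma_k\rangle$, let
\[
W_\tau(Y)=Y^2-Y+x-xY\prod_{i=1}^k\bigl(1-(1-Y)A_{\sigma_i}\bigr).
\]

\begin{lemma}\label{lem-roots}
The roots of $W_\tau$ are $xF_\tau$, $1$, and $k-1$ further roots, which we call \emph{large}. The large roots satisfy $Y^{k-1}=x^{-1}(1+o(1))$, and they are conjugate over $\R((x))$.
\end{lemma}

\begin{proof}
The first root comes from \eqref{eq-prod}, and the second is immediate. We have $W_\tau\equiv Y^2-Y\pmod x$, and the coefficient of $Y^{k+1}$ is $-x(1+o(1))$. So the Newton polygon has an edge from $(2,0)$ to $(k+1,1)$. This gives $k-1$ roots of valuation $-1/(k-1)$ with the stated leading terms. A series of that valuation has degree at least $k-1$ over $\R((x))$.
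\end{proof}

We need to send $xF_\tau$ to a large root while fixing the coefficients of $W_\tau$, and to do this for several patterns at once. The idea is to follow the real algebraic curve of the generating functions until it returns to $x=0$. The combinatorial inequalities between the series remain valid along the way. The profiles in the proof are an instance of the query-complete sets of properties of Brignall, Huczynska and Vatter \cite{BHV}.

\begin{lemma}\label{lem-arc}
Let $\cT$ be a finite nonempty set of patterns, each nc-equivalent to a wide member of $\cT$. There is a field $E$ with $\R(x)\subseteq E\subseteq\R((x))$ that contains $F_\beta$ whenever $\beta$ is contained in a member of $\cT$. There is also a homomorphism $g\colon E\to\R((x^{1/e}))$, for some $e\ge1$, that fixes $\R(x)$ and has the following properties.
\begin{enumerate}
\item[(a)] It fixes $F_\beta$ if $\beta$ is connected and $1[\beta]$ or $\beta[1]$ is contained in a member of $\cT$.
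\item[(b)] It fixes $A_\sigma$ for every gap $\sigma$ of a connected member of $\cT$.
\item[(c)] It moves $F_\tau$ for at least one $\tau\in\cT$.
\item[(d)] If it moves $F_\tau$ for a wide $\tau\in\cT$ of rank $k$, then $g(xF_\tau)$ is a large root of $W_\tau$ with leading term $x^{-1/(k-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A positive system.} Let $N$ be the largest size of a member of $\cT$. Given a partition, take each of its subsequences of length at most $N$. Leave the letter $1$ unchanged, and rename the other letters of the subsequence $2,3,\dots$, preserving their order. The resulting set of words is the \emph{profile} of the partition. There are finitely many profiles, and the profile determines which patterns of size at most $N$ occur.

Cutting at the last $1$ writes a nonempty partition uniquely as $\pi1[\pi']$, where $\pi$ and $\pi'$ are arbitrary partitions. Its profile is a function $S'*S''$ of the profiles $S'$ of $\pi$ and $S''$ of $\pi'$.

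Let $\Sigma$ be the set of profiles of partitions that avoid at least one member of $\cT$. Let $y_S$ count the partitions with profile $S\in\Sigma$. For the profile of the empty partition, $y_S=1$. For all other $S\in\Sigma$,
\begin{equation}\label{eq-system}
y_S=x\sum_{\substack{S',S''\in\Sigma\\ S'*S''=S}}y_{S'}y_{S''}.
\end{equation}
This system has a unique solution in $\R[[x^{1/e}]]$ for each $e$. Its Jacobian at $x=0$ is the identity, so the solution is algebraic. Let $E$ be the field generated over $\R(x)$ by the $y_S$.

If a nonempty $\beta$ is contained in a member of $\cT$, then $F_\beta$ is the sum of $1$ and some of the other $y_S$. Each $y_S$ is a summand of some $F_\tau$ with $\tau\in\cT$. Finally, let $\tau\in\cT$ be wide. The series $B_i$ of Theorem~\ref{thm-gf1} counts the partitions $\pi1[\pi']$ that contain $1[\sigma_i]$, where $\pi$ avoids $1[\sigma_i]$ and $\pi'$ avoids $\tau$. So $B_i$ is a sum of terms $xy_{S'}y_{S''}$.

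\emph{A real arc.} Consider the smooth projective curve over $\R$ with function field $E$. Its real points form finitely many disjoint circles. The inclusion $E\subseteq\R((x))$ defines a real point $P_0$ at which $x$ is a local parameter.

On one side of $P_0$, the functions $x$ and $y_S$ are all finite and positive. Let $\Gamma$ be the maximal open arc starting at $P_0$ on which this holds. On the other side of $P_0$ we have $x<0$. Therefore the second endpoint $P_1$ of $\Gamma$ differs from $P_0$.

Let $n_S$ be the least size of a partition with profile $S$. Induction on $n_S$ in \eqref{eq-system} shows that $y_S\ge x^{n_S}$ on $\Gamma$.

Next let $\tau\in\cT$ be wide, and use the notation of Theorem~\ref{thm-gf1}. On $\Gamma$ we have $F\ge1$, $A_i\ge1$ and $B_i\ge0$. So \eqref{eq-sum} gives $xA_1<1$ and $xB_1<1$. It follows that $x<1$ and
\[
xF\le xFA_1=B_1+A_1-1<2/x .
\]
Every member of $\cT$ has the same series as a wide member. Hence $x^{n_S}\le y_S<2/x^2$ on $\Gamma$ for all $S$. If $x(P_1)$ were positive, these bounds would allow $\Gamma$ to be extended past $P_1$. Thus $x(P_1)=0$.

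Choose a real local parameter $s$ at $P_1$, positive on $\Gamma$, with $x=s^e$. Let $g$ send each element of $E$ to its expansion in $s=x^{1/e}$.

\emph{The properties of $g$.} Suppose that $g$ fixes $F_\tau$ for all $\tau\in\cT$. Then these functions are bounded on $\Gamma$ near $P_1$, and hence so are the $y_S$. The series $g(y_S)$ then solve \eqref{eq-system} in $\R[[x^{1/e}]]$, so $g$ is the inclusion map. This forces $P_1=P_0$, a contradiction. We have proved (c).

We prove (a) by induction on $|\beta|$. If $\delta$ is a component of a gap $\sigma$ of $\beta$, then $\beta$ contains $1[\delta]$. So $g$ fixes $F_\delta$ by induction, and it fixes $A_\sigma$ by Corollary~\ref{cor-alg}. If $\beta$ has rank at most one, we are done by \eqref{eq-rank1} or because $F_\beta=1$.

Otherwise $g(xF_\beta)$ is a root of $W_\beta$. It is not $1$, because $g$ is injective. By \eqref{eq-oplus} and the hypothesis on $\beta$, the function $1/(1-xF_\beta)$ is a sum of some $y_S$, and so is positive on $\Gamma$. Thus $0<xF_\beta<1$ on $\Gamma$, and the root is not large. Lemma~\ref{lem-roots} gives $g(F_\beta)=F_\beta$.

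Applying (a) to the components of a gap proves (b). For (d), property (b) shows that $g(xF_\tau)$ is a root of $W_\tau$. It is neither $1$ nor $xF_\tau$, so it is large. Its leading coefficient is positive because $xF_\tau>0$ on $\Gamma$.
\end{proof}

\subsection{Connected patterns}

\begin{theorem}\label{thm-conn}
The patterns $\langle\sigma_1,\dots,\sigma_k\rangle$ and $\langle\rho_1,\dots,\rho_l\rangle$ are nc-equivalent if and only if $k=l$ and, after reordering the $\rho_i$, we have $1[\sigma_i]\nceq1[\rho_i]$ for every $i$. Moreover, a wide pattern is never nc-equivalent to a disconnected pattern.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm-gf1}. Necessity is clear from the sizes and \eqref{eq-rank1} if both ranks are at most one.

Now let $\tau=\langle\sigma_1,\dots,\sigma_k\rangle$ be wide, and let $\tau'$ be any pattern with $F_{\tau'}=F_\tau=F$. Apply Lemma~\ref{lem-arc} to $\{\tau,\tau'\}$. By (c), the map $g$ moves $F$.

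If $\tau'$ were disconnected, it would contain $1[\beta]$ or $\beta[1]$ for each of its components $\beta$. Then $g$ would fix $F$, by (a) and Corollary~\ref{cor-alg}. If $\tau'$ were connected of rank one, then $g$ would fix $F$, by (b) and \eqref{eq-rank1}. So $\tau'=\langle\rho_1,\dots,\rho_l\rangle$ is wide.

By (d), $g(xF)$ is a large root of both $W_\tau$ and $W_{\tau'}$. Its valuation shows that $k=l$. By Lemma~\ref{lem-roots}, the two polynomials have the same roots. Both have constant term $x$, so they are equal. Hence
\[
\prod_i(1-A_{\sigma_i}z)=\prod_i(1-A_{\rho_i}z),
\]
and the two multisets of series coincide.
\end{proof}

\subsection{Patterns with at most one non-singleton component}

Let $\iota_a=12\cdots a$, where $a\ge1$. We now consider the patterns $\iota_a[\gamma]$ with $\gamma$ connected. Put $Z=1/(1-xF_\gamma)$.

\begin{lemma}\label{lem-phi}
We have $F_{\iota_a[\gamma]}=\phi_a(Z)$, where $\phi_a$ is a polynomial of degree $a$ that does not depend on $\gamma$. Its coefficients lie in $\Z[x,1/(1-x)]$, and its leading coefficient is $(x/(1-x))^{a-1}$. Moreover,
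\begin{equation}\label{eq-phi}
C-\phi_a(X)=x^{a-1}\bigl(X^{a-1}(1-X)+x\,r_a(X)\bigr),
\end{equation}
where $r_a\in\Z[[x]][X]$ and $r_a(0)\equiv1\pmod x$. If $a\ge3$, then also $r_a'(0)\equiv1\pmod x$.
\end{lemma}

\begin{proof}
For $a=1$, take $\phi_1(X)=X$. Let $a\ge2$, and write $f(x-w)=1+U$. The equation for $f$ gives
\[
(1-x)U=w(1+U)+xU^2,\qquad \frac1{1+U}=1-w-xU .
\]
So the coefficients of $U$ in $w$ lie in $\Z[x,1/(1-x)]$. Also $U=w/(1-x)+O(w^2)$, and $U\equiv w/(1-w)\pmod x$.

A singleton component has $M=x$. By \eqref{eq-newton},
\[
F_{\iota_a}=\sum_{j<a}x^j[w^j](1+U).
\]
If $M$ is the value belonging to $\gamma$, then \eqref{eq-newton} and \eqref{eq-dd} give
\[
F_{\iota_a[\gamma]}-F_{\iota_a}=-x^a[w^{a-1}]\,f[x-w,M]
=x^{a-1}[w^{a-1}]\,\frac{Z}{1-(Z-1)U}.
\]
This defines $\phi_a$ and yields its degree and leading coefficient.

Modulo $x$, the last fraction is $Z(1-w)/(1-Zw)$, whose coefficient of $w^{a-1}$ is $Z^a-Z^{a-1}$. As a series in $Z$, the fraction has no constant term, and its linear coefficient is $1-w-xU$. For $a\ge3$ we have $[w^{a-1}](1-w-xU)=-x+O(x^2)$. Since $C-F_{\iota_a}=x^a+O(x^{a+1})$, all claims about $r_a$ follow.
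\end{proof}

\begin{lemma}\label{lem-lead}
Let $\gamma$ be wide of rank $k$, with $(a,\gamma)\ne(2,111)$. Let $\tilde Y$ be the large root of $W_\gamma$ with leading term $x^{-1/(k-1)}$, and put $\tilde Z=1/(1-\tilde Y)$. Then $\phi_a(\tilde Z)\ne\phi_a(Z)$. Furthermore, the leading term of $C-\phi_a(\tilde Z)$ determines $a$.
\end{lemma}

\begin{proof}
We claim that the leading term is
\[
\begin{array}{ll}
(-1)^{a-1}x^{a-1+(a-1)/(k-1)}&\text{if }a<k,\\[2pt]
x^a&\text{if }a>k,\\[2pt]
2x^a&\text{if }a=k\text{ is odd},\\[2pt]
-(a+2)x^{a+1/(a-1)}&\text{if }a=k\ge4\text{ is even},\\[2pt]
-dx^3&\text{if }a=k=2,
\end{array}
\]
where $d\in\{1,2\}$ is the number of nonempty gaps of $\gamma$.

We have $\tilde Z=-x^{1/(k-1)}(1+o(1))$, so the first three cases follow directly from \eqref{eq-phi}. For the other two, let $A_1,\dots,A_k$ be the series of Theorem~\ref{thm-gf1} for $\gamma$. Rewriting \eqref{eq-prod} shows that $Z$ and $\tilde Z$ are roots of
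\begin{equation}\label{eq-Z}
X^{k-1}(1-X)=x(X-1)\prod_{i=1}^k(X-A_i)-xX^{k+1}.
\end{equation}

If $a=k\ge4$ is even, the right side at $X=\tilde Z$ is $x\bigl(-1+(k+1)\tilde Z(1+o(1))\bigr)$. Also $r_a(\tilde Z)=1+\tilde Z(1+o(1))$. The bracket in \eqref{eq-phi} is therefore $(k+2)x\tilde Z(1+o(1))$, as claimed.

If $a=k=2$, then \eqref{eq-Z} is quadratic and gives
\[
Z+\tilde Z-1=\frac{x(1-A_1A_2)}{1-x-xA_1-xA_2}=-dx^2(1+o(1)).
\]
Here $\phi_2(X)=(1+xX(X-1))/(1-x)$, so
\[
\phi_2(Z)-\phi_2(\tilde Z)=\frac x{1-x}(Z-\tilde Z)(Z+\tilde Z-1)=-dx^3(1+o(1)).
\]
Since $C-\phi_2(Z)=O(x^5)$, the claim is proved.

In every case the exponent is at most $a+1$, whereas $C-\phi_a(Z)$ has valuation $a+|\gamma|\ge a+3$. Hence $\phi_a(\tilde Z)\ne\phi_a(Z)$.

It remains to read off $a$. If the coefficient is $1$, $2$ or $-1$ and the exponent is not a positive integer, we are in the first case, and $a-1$ is the integer part of the exponent. If the exponent is a positive integer, then it equals $a$ when the coefficient is positive, and $a=2$ when the coefficient is negative. Otherwise the coefficient is $-(a+2)\le-6$.
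\end{proof}

\begin{theorem}\label{thm-one}
Let each of $\gamma$ and $\gamma'$ be either wide or a connected partial matching. Let $a,b\ge1$, and suppose that neither $(a,\gamma)$ nor $(b,\gamma')$ is $(2,111)$. Then $\iota_a[\gamma]\nceq\iota_b[\gamma']$ if and only if $a=b$ and $\gamma\nceq\gamma'$. Moreover, $F_{\iota_a[\gamma]}$ is rational exactly when $\gamma$ is a partial matching.
\end{theorem}

\begin{proof}
If $\gamma$ is wide, apply Lemma~\ref{lem-arc} to $\{\gamma\}$. The map $g$ sends $\phi_a(Z)$ to $\phi_a(\tilde Z)\ne\phi_a(Z)$, so $\phi_a(Z)$ is not rational. With Corollary~\ref{cor-alg}, this proves the last claim. Sufficiency in the first claim is clear.

Suppose that $\phi_a(Z)=\phi_b(Z')$, where $Z'=1/(1-xF_{\gamma'})$. Then $\gamma$ and $\gamma'$ are both wide or both partial matchings. We first show that $a=b$.

If both are wide, apply Lemma~\ref{lem-arc} to $\{\gamma,\gamma'\}$. The map $g$ moves at least one of $Z$ and $Z'$. By Lemma~\ref{lem-lead}, it moves their common image $\phi_a(Z)=\phi_b(Z')$, so it moves both. Thus $\phi_a(\tilde Z)=\phi_b(\tilde Z')$, and Lemma~\ref{lem-lead} gives $a=b$.

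Now let both be partial matchings. If $\gamma\ne1$, then $F_\gamma$ is rational and all its coefficients are at least $1$. So $xF_\gamma$ increases from $0$ to $\infty$ on an interval $[0,r)$ with $r\le1$. It takes the value $1$ at a single point $x_0<1$ of this interval, with positive derivative. By Lemma~\ref{lem-phi}, the least positive pole of $\phi_a(Z)$ is $x_0$, and its order is $a$. If $\gamma=1$, then $\phi_a(Z)$ has no pole in $(0,1)$. Hence either $\gamma=\gamma'=1$ and the sizes give $a=b$, or the orders of the poles give $a=b$.

Finally, $Z\equiv Z'\equiv1\pmod x$. So \eqref{eq-phi} shows that
\[
\phi_a(Z)-\phi_a(Z')=x^{a-1}(Z-Z')(1+o(1)).
\]
Therefore $Z=Z'$, and $F_\gamma=F_{\gamma'}$.
\end{proof}

\section{The equivalence classes}\label{sec-count}

\subsection{Thin patterns}

We define \emph{thin} patterns recursively. A pattern is thin if it has at most one component of size greater than one and, when this component exists, it is wide or a partial matching, and all its gaps are thin. A thin pattern is \emph{reduced} if none of its gaps, at any depth, is isomorphic to $1222$.

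The \emph{normal form} of a thin pattern of size $n$ is obtained in two steps.
\begin{enumerate}
\item Replace by $1221$ every gap, at any depth, that is isomorphic to $1222$. The result is thin and reduced.
\item If the whole pattern is now isomorphic to $12333$ or to $1[\nu_{n-1}]$, replace it by $\nu_n$.
\end{enumerate}

\begin{lemma}\label{lem-thin}
\textup{(i)} If two connected reduced thin patterns are nc-equivalent, then they are isomorphic.

\textup{(ii)} Let $\sigma$ and $\rho$ be reduced thin patterns, neither isomorphic to $1222$. If $A_\sigma=A_\rho$, then $\sigma\cong\rho$.
\end{lemma}

\begin{proof}
We use simultaneous induction on the size. Theorem~\ref{thm-conn} reduces (i) to (ii) for the gaps. In (ii), we may assume that $\sigma$ and $\rho$ are nonempty. Then $1[\sigma]\cong\iota_a[\gamma]$ and $1[\rho]\cong\iota_b[\gamma']$, where $\gamma$ and $\gamma'$ are reduced and thin, and the hypotheses of Theorem~\ref{thm-one} hold. So $a=b$ and $\gamma\nceq\gamma'$. By (i), $\gamma\cong\gamma'$.
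\end{proof}

\begin{theorem}\label{thm-thin}
Two thin patterns are nc-equivalent if and only if their normal forms are isomorphic.
\end{theorem}

\begin{proof}
By Section~\ref{sec-eq}, we have $1[1222]=12333\nceq\nu_5\nceq1[1221]$ and $1[\nu_{n-1}]\nceq\nu_n$. Together with Theorems~\ref{thm-gf1} and~\ref{thm-gf2}, this shows that every thin pattern is equivalent to its normal form. Sufficiency now follows from Corollary~\ref{cor-iso}.

Two equivalent normal forms that are both connected, or both disconnected, are isomorphic by Lemma~\ref{lem-thin}(i) and Theorem~\ref{thm-one}. The mixed case is excluded by the following claim. \emph{If a connected thin pattern $\tau$ of size $n$ is equivalent to a disconnected thin pattern $\pi\not\cong12333$, then $\tau=\nu_n$ and $\pi\cong1[\nu_{n-1}]$.}

We prove the claim by induction, the case $n=2$ being trivial. Let $n\ge3$ and $\pi\cong\iota_a[\gamma]$. By Theorem~\ref{thm-conn}, $\tau$ is not wide. So $\tau=\langle\rho\rangle$ is a partial matching with $\rho$ nonempty. Then $F_\tau$ is rational, and $\gamma$ is a partial matching by Theorem~\ref{thm-one}.

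The series $A_\rho$ is rational with all coefficients at least $1$. As in the proof of Theorem~\ref{thm-one}, the least positive pole of $F_\tau=1/(1-xA_\rho)$ is simple and lies in $(0,1)$. Therefore $a=1$, and \eqref{eq-oplus} gives $\gamma\nceq1[\rho]$. By induction, $\gamma=\nu_{n-1}$ and $\rho\cong\nu_{n-2}$. The tree of $\nu_{n-2}$ is a path starting at the root, so $\rho=\nu_{n-2}$ and $\tau=\nu_n$.
\end{proof}

\subsection{The number of classes}

\begin{theorem}\label{thm-growth}
Let $w_n$ be the number of nc-equivalence classes of patterns of size $n$. The limit $\mu=\lim w_n^{1/n}$ exists, and
\[
2.55<\mu<2.956 .
\]
The number of cc-equivalence classes has the same growth rate.
\end{theorem}

\begin{proof}
Let $c_n$ be the number of classes that contain a connected pattern of size $n$. Let $\alpha$ and $\beta$ be connected. By Theorem~\ref{thm-conn} and \eqref{eq-oplus}, the class of $\langle\alpha,\beta\rangle$ determines the unordered pair $\{F_\alpha,F_\beta\}$. Hence $c_{n+m+3}\ge c_nc_m/2$. So the sequence $c_{n-3}/2$ is supermultiplicative, and $\mu=\lim c_n^{1/n}$ exists by Fekete's lemma.

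By Theorem~\ref{thm-cc}, the cc-equivalence classes are counted by $\prod_j(1-x^j)^{-c_j}$. This product converges for $|x|<1/\mu$. The number $w_n$ lies between $c_n$ and the $n$-th coefficient of the product. All three sequences therefore have growth rate $\mu$.

By Corollary~\ref{cor-iso}, $w_n$ is at most the number of unordered rooted trees with $n+1$ vertices. Otter \cite{Ot} proved that these numbers have growth rate $2.9557\ldots$. This gives the upper bound.

For the lower bound, let $H$ count the isomorphism classes of reduced thin patterns $\sigma\not\cong1222$, each with weight $x^{|\sigma|+1}$. By Lemma~\ref{lem-thin}(ii), the coefficient of $x^n$ in $H$ is at most $w_n$. It suffices to show that $H$ diverges at $x=0.392$, since $1/0.392>2.55$.

Let $R$ be the part of $H$ that counts partial matchings. A nonempty thin pattern consists of one connected thin pattern and any number of additional singleton components. Thus $R=x+\frac x{1-x}(x+xR)$, which gives $R=x/(1-x-x^2)$.

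Up to isomorphism, a wide reduced thin pattern is a multiset of at least two gaps counted by $H$. By size, these patterns have generating function $x(e^{H+D}-1-H)$, where $D=\sum_{j\ge2}H(x^j)/j$. Removing the class of $1222$, we obtain
\begin{equation}\label{eq-H}
H=R-x^5+c\,(e^{H+D}-1-H),\qquad c=\frac{x^2}{1-x}.
\end{equation}
In particular, $H=x+x^2+2x^3+4x^4+\cdots$.

Suppose that $H$ converges at $x=0.392$. Apply the inequality $e^z\ge\lambda(1+z-\ln\lambda)$ in \eqref{eq-H}, with $z=H+D$ and $\lambda=1+1/c$. The terms in $H$ cancel, leaving
\[
D\le\ln\Bigl(1+\frac1c\Bigr)-1-\frac{R-x^5-c}{1+c}.
\]
At $x=0.392$ we have $c=0.25273\ldots$ and $R=0.86279\ldots$. The right side is less than $1.6008-1-0.4795=0.1213$. On the other hand, the four known terms of $H$, taken for $j=2,3,4,5$, give
\[
D>0.0933+0.0214+0.0060+0.0018=0.1225 .
\]
This is a contradiction.
\end{proof}

\subsection{Summary of the classification}

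The pairs $(1212,\tau)$ fall into exponentially many classes, unlike the pairs $(\sigma,\tau)$ with $\sigma\ne111$ of size three. The classes are nevertheless large: by Theorem~\ref{thm-growth}, their average size exceeds $1.35^n$ for large $n$. Our results on individual patterns are as follows.
\begin{itemize}
\item For all patterns, cc-equivalence reduces exactly to nc-equivalence of the components (Theorem~\ref{thm-cc}).
\item For all connected patterns, nc-equivalence reduces exactly to nc-equivalence of smaller patterns (Theorem~\ref{thm-conn}).
\item For thin patterns, nc-equivalence is isomorphism of normal forms (Theorem~\ref{thm-thin}).
\end{itemize}

As an illustration, there are $9$ isomorphism classes of size four and $20$ of size five. Equation \eqref{eq-oplus} and Proposition~\ref{pro-three} give
\[
1221\nceq1232\nceq1122,\qquad 12221\nceq11122,
\]
\[
12321\nceq12332\nceq12133\nceq12333 .
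\]
This leaves $7$ and $16$ classes, in agreement with the lists in \cite{JMS}.

A full classification still requires the disconnected patterns not covered by Theorem~\ref{thm-one}. Proposition~\ref{pro-three} shows that there are coincidences among them that come neither from isomorphism nor from the operation $\oplus$ alone. The question is analogous to the conjecture of Albert and Bouvel \cite{AB}.

\begin{problem}\label{prob}
Determine all coincidences among the series $L(f)$ of Theorem~\textup{\ref{thm-gf2}}, and find the exact value of $\mu$.
\end{problem}

\end{document}
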